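\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Thm.}
\newtheorem{lemma}[theorem]{Lem.}
\newtheorem{corollary}[theorem]{Cor.}
\newtheorem{proposition}[theorem]{Prop.}
\newtheorem{definition}{Def.}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rel}{\mathrel{\triangleright}}
\newcommand{\PHR}{\mathsf{PH}_{\R}}
\newcommand{\Betti}{\#\mathsf{P}^{\dagger}_{\R}}

\title{Compactness Is Free across the Real Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a sentence about the real numbers with a fixed number of quantifier blocks can be translated, in polynomial time, into a formula with the same quantifier pattern that quantifies only over closed cubes and uses only strict (or only weak) inequalities. The price is a list of very small parameters. The proof resembles a small-model argument from probabilistic causal logic, with orders of magnitude in place of state descriptions. The translation settles two open problems. In the Turing model it proves the conjecture of Schaefer and \v{S}tefankovi\v{c} that the strict, bounded closed fragment captures every level of the real hierarchy. In the Blum--Shub--Smale model it removes the compactness hypothesis from the real analogue of Toda's theorem due to Basu and Zell.
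\end{abstract}

\section{Introduction and Summary}
Some questions about probabilistic models ask only for a witness (``Does any causal model fit these data?''). Others set a chooser against an adversary (``Is there a policy that does well in every model that fits?''), and each further reply adds a block of quantifiers. Once written as polynomial constraints, questions with $k$ blocks belong to the $k$th level of the \emph{real hierarchy}. Many belong to what looks like a tame part of it, where the players choose from compact sets, the payoff is continuous, and the answer is the sign of a minimax value. General real sentences have no such regularity. They can demand a positive number smaller than whichever one the opponent has just named, and they can tell an exact zero from a near miss.

This article shows that the tame part is as hard as the whole. Our main tool is a polynomial-time translation of arbitrary $k$-block sentences into compact ones with small parameters (Thm.~\ref{thm:main}). When the constants are integers, the first player can supply the parameters. It follows that, for every $k$, strict inequalities over closed cubes already give a complete problem for the $k$th level (Thm.~\ref{thm:conj}), as conjectured by \citet{SS}. When the constants are arbitrary reals, we let topology take the limit. Every problem in the Blum--Shub--Smale polynomial hierarchy then reduces to comparing two Betti numbers (Thm.~\ref{thm:toda}). \citet{BZ} proved such a reduction for compact sentences and left the general case open.

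The method resembles the treatment of probabilistic causal logic by \citet{II}. Their formulas speak of exponentially many state descriptions, but a dimension count shows that a model need give weight to only a few. One can therefore branch on the support, and hand each branch to real algebraic geometry. Our count concerns orders of magnitude, with transcendence degree in place of linear dimension. Of all the scales on offer, a move consisting of $n$ numbers can involve at most $n$ (Lem.~\ref{lem:support}). Our translation branches on a stretch of scales outside this support. There the move can be rounded to an exact one (Lem.~\ref{lem:round}), and exact comparisons can safely be replaced by approximate ones.

\subsection{Relation to Previous Work}
\citet{SS} showed that the levels of the real hierarchy do not change if one allows only strict inequalities, even over open cubes. They also showed that closed cubes suffice if all connectives and relations are allowed. The combination of closed cubes with strict inequalities was claimed in the original version of their paper; the corrected version withdraws the claim and states it as a conjecture. They derive the case $k=1$ from work of \citet{OW} and the case $k=2$ from work of \citet{JKM}. Thm.~\ref{thm:conj} covers all $k$. \citet{Meiburg} recently placed each fixed level inside the counting hierarchy. That upper bound, for integer inputs, does not address either of our two problems.

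\citet{BZ} proposed computing Betti numbers as the real counterpart of counting, and proved an analogue of the theorem of \citet{Toda} for the \emph{compact} polynomial hierarchy. They suggested attacking the general case with the compact approximations of \citet{GV}, and identified infinitesimals as the obstacle. Later versions over algebraically closed fields also assume compactness or properness \citep{Basu,BP}. We know of no earlier removal of this hypothesis. Our Lem.~\ref{lem:betti} is a variant of the Basu--Zell construction, arranged so that the free variables may range over a noncompact set.

Several other ingredients have precedents. The linear-algebraic small-model argument used by \citet{II} goes back to \citet{FHM}. Lem.~\ref{lem:support} is a form of the inequality of \citet{Abhyankar}, and Lem.~\ref{lem:round} constructs a standard part map. \citet{Koiran} used a pigeonhole argument on transcendence degree to eliminate generic quantifiers, and \citet{GV} use many scales at once to approximate a single set. Simulating infinitesimals by repeated squaring is standard; see \citet{BC}. What is new here is that the opponent selects the scale after every move, which is what lets approximation commute with alternation.

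\section{Real Sentences}
\subsection{Syntax}
Terms are built from variables and real constants with $+$, $-$ and $\cdot$. Atoms have the form $p>0$ or $p\geq0$, and an equation abbreviates two weak inequalities. A \emph{$k$-block} formula is a prenex formula
\[
Q_1x_1\cdots Q_kx_k\;\varphi,
\]
where each $x_i$ is a tuple and the quantifiers alternate. We call $Q_1\cdots Q_k$ its \emph{pattern} and $\varphi$ its \emph{matrix}. The size $|\Phi|$ of a formula is its number of symbols. A formula is \emph{discrete} if its only constants are $0$ and $1$. Throughout, $k$ is fixed and $I=[-1,1]$.

\begin{definition}[Compact formula]
A formula is \emph{boxed} if each quantified variable ranges over $I$. For ${\rel}\in\{>,\geq\}$, it is \emph{$\rel$-compact} if it is boxed and its matrix is built from atoms $p\rel0$ using only $\wedge$ and $\vee$.
\end{definition}

A $\geq$-compact formula defines a closed set. We will often \emph{merge} formulas: a conjunction or disjunction of $\rel$-compact formulas with a common pattern is equivalent to a single $\rel$-compact formula with that pattern. To obtain it, rename the bound variables apart and concatenate corresponding blocks.

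Boxing a sentence is easy, provided that we do not restrict its matrix.

\begin{proposition}\label{prop:box}
A $k$-block sentence can be converted in polynomial time into an equivalent boxed sentence with the same pattern, whose blocks have a common length $n\ge1$ and whose matrix is built from atoms $p>0$ and $p\geq0$ using $\wedge$ and $\vee$. Discreteness is preserved.
\end{proposition}
\begin{proof}
Name each subterm by a new variable in the last block. The defining equations are conjoined to the matrix if $Q_k=\exists$, and made its hypothesis if $Q_k=\forall$. All atoms now have bounded size. Substitute $u/(1-u^2)$ for each variable; this is a bijection $(-1,1)\to\R$. Clear the positive denominators, and replace $\exists x$ by $\exists u\in I\,(u^2<1\wedge\cdots)$ and $\forall x$ by $\forall u\in I\,(u^2=1\vee\cdots)$. Finally move these guards into the matrix, push negations into the atoms, and pad the blocks.
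\end{proof}

\subsection{Two Hierarchies}
In the Turing model, $\Sigma_k\R$ is the class of problems that reduce in polynomial time to the truth of discrete $k$-block sentences beginning with $\exists$. The class $\Pi_k\R$ is defined likewise with $\forall$. Allowing only $>$-compact sentences gives the \emph{bounded closed} classes $\mathrm{bc}\Sigma_k^{<}\R$ and $\mathrm{bc}\Pi_k^{<}\R$. Allowing only $\geq$-compact sentences gives $\mathrm{bc}\Sigma_k^{\leq}\R$ and $\mathrm{bc}\Pi_k^{\leq}\R$. The conjecture of \citet{SS} is that $\Sigma_k\R=\mathrm{bc}\Sigma_k^{<}\R$ for all $k\geq1$.

In the Blum--Shub--Smale model, machines take real inputs and perform arithmetic and comparisons at unit cost. Polynomial time is written $\mathsf{P}_\R$, and the polynomial hierarchy $\PHR$. Every problem in $\PHR$ reduces in polynomial time to the truth of $k$-block sentences with real constants, for some fixed $k$ \citep[\S21.4]{BCSS}. Our translations only copy constants, so they run in polynomial time in both models.

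\subsection{Real Algebra}
We use two classical results. The first is that real closed fields are model complete: a formula with parameters in a real closed field has the same truth value in every real closed extension. The second is effective quantifier elimination (\citealp{Renegar}; \citealp[Ch.~14]{BPR}).

\begin{fact}\label{fact:qe}
For each $k$ there is a polynomial $q_0$ such that every $k$-block formula $\Psi$ is equivalent to a Boolean combination of sign conditions on finitely many real polynomials of degree less than $D_0=2^{q_0(|\Psi|)}$. If $\Psi$ is discrete, their coefficients can be taken to be integers of absolute value at most $2^{D_0}$.
\end{fact}

Such signs are easy to read off at rapidly decreasing tuples.

\begin{definition}
A tuple $e=(e_1,\dots,e_m)$ in an ordered field is \emph{$(\delta,D)$-steep} if $0<e_1\leq\delta$ and $0<e_{j+1}\leq e_j^D$ for all $j<m$.
\end{definition}

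Order exponent vectors by the last coordinate at which they differ. For a nonzero polynomial $h$, let $c_h$ be the coefficient of its least monomial in this order, and let $\|h\|$ be the sum of the absolute values of its coefficients.

\begin{fact}\label{fact:sign}
Let $\deg h<D$ and $\delta\|h\|<|c_h|$. If $e$ is $(\delta,D)$-steep, then $h(e)$ has the sign of $c_h$.
\end{fact}
\begin{proof}
Note that $\delta<1$. Let $\mu$ be the least exponent vector of $h$, let $\nu$ be another, and let $l$ be the last coordinate at which they differ. If $l=1$, then $e^{\nu-\mu}\leq e_1$. If $l>1$, then $e^{\nu-\mu}\leq e_l\,e_{l-1}^{-(D-1)}\leq e_{l-1}\leq e_1$. So the other terms of $h(e)$ have total absolute value at most $\delta\|h\|e^\mu<|c_h|e^\mu$.
\end{proof}

\section{Compactification}
\subsection{The Translation}
Let $\Phi=Q_1x_1\in I^n\cdots Q_kx_k\in I^n\,\varphi$ be as in Prop.~\ref{prop:box}, and fix $\rel$. Let $\varphi[\eps]$ be the result of replacing
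\[
p>0\quad\text{by}\quad p-\eps\rel0,\qquad\qquad p\geq0\quad\text{by}\quad p+\eps\rel0
\]
in $\varphi$. Informally, $\varphi[\eps]$ treats values smaller than $\eps$ as zero.

We use one tolerance $\eps_w$ for each word $w$ of length $k$ over the alphabet $\{1,\dots,n+1\}$. Listed in lexicographic order, these are $\eps_1,\dots,\eps_m$, where $m=(n+1)^k$. For each word $u$ of length $i\leq k$, define a formula $\Psi_u(x_1,\dots,x_i)$ by
\[
\Psi_u=\begin{cases}
\varphi[\eps_u] & \text{if } i=k,\\[2pt]
\exists x_{i+1}\in I^n\ \bigwedge_{j=1}^{n+1}\Psi_{uj} & \text{if } i<k \text{ and } Q_{i+1}=\exists,\\[4pt]
\forall x_{i+1}\in I^n\ \bigvee_{j=1}^{n+1}\Psi_{uj} & \text{if } i<k \text{ and } Q_{i+1}=\forall.
\end{cases}
\]
Thus after each move the other player keeps one of $n+1$ consecutive stretches of the remaining tolerances. Let $\Psi(\eps_1,\dots,\eps_m)$ be the formula attached to the empty word. After merging, it is $\rel$-compact, has the pattern of $\Phi$, and has size $O(m|\Phi|)$.

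\subsection{Sample Translation}
An example shows why one tolerance is not enough. The false sentence
\[
\exists x\in I\ \forall y\in I\ \big(x>0\wedge(y\leq0\vee y\geq x)\big)
\]
says that there is a least positive number. With a single small tolerance its matrix becomes $x>\eps\wedge(y<\eps\vee y>x-\eps)$, and the first player wins with $x=3\eps/2$. Our translation is instead
\[
\exists x\in I\ \bigwedge_{j=1}^2\ \forall y\in I\ \bigvee_{l=1}^2\ \big(x>\eps_{jl}\wedge(y<\eps_{jl}\vee y>x-\eps_{jl})\big).
\]
Taking $y=x/2$ in the $j$th conjunct forces $\eps_{jl}<x<2\eps_{jl}$ for some $l$. When the tolerances are well separated, no $x$ achieves this for both values of $j$. The translation is therefore false, as it should be.

\subsection{Compactification Theorem}
\begin{theorem}\label{thm:main}
Fix $k\geq1$ and ${\rel}\in\{>,\geq\}$. There is a polynomial $q$ with the following property. From any $k$-block sentence $\Phi$ one can compute, in polynomial time, a $\rel$-compact formula $\Psi(\eps_1,\dots,\eps_m)$ with the same pattern such that, for $D=2^{q(|\Phi|)}$ and some real $\delta>0$,
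\[
\Phi\leftrightarrow\Psi(e)\qquad\text{for every $(\delta,D)$-steep } e\in\R^m.
\]
If $\Phi$ is discrete, then so is $\Psi$, and $\delta=2^{-D}$ works.
\end{theorem}
\begin{proof}
Apply Prop.~\ref{prop:box} and let $\Psi$ be the translation above. We first prove the equivalence for infinitesimal tolerances, and then pass to real ones.

\subsubsection*{Infinitesimal tolerances}
Order $\R(\eps_1,\dots,\eps_m)$ so that each $\eps_j$ is positive and smaller than every positive element of $\R(\eps_1,\dots,\eps_{j-1})$. Let $K$ be its real closure. In this part formulas are evaluated in $K$, and $I$ denotes the interval $[-1,1]$ of $K$.

For a word $u$ of length at most $k$, let $\alpha_u$ be the greatest and $\beta_u$ the least of the tolerances $\eps_w$ with $w$ extending $u$. If $u$ has length less than $k$, then
\begin{equation}\label{eq:scales}
\beta_u\leq\beta_{uj}\leq\alpha_{uj}\leq\alpha_u,\qquad
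\alpha_{u(j+1)}<\beta_{uj}^{\,N}\quad\text{for all } N\geq1,
\end{equation}
where $u(j+1)$ is $u$ followed by the letter $j+1$. We say that $z\in K$ is
\begin{itemize}
\item \emph{large at $u$} if $z>0$ and $z^N>\alpha_u$ for all $N\geq1$;
\item \emph{negligible at $u$} if $|z|<\beta_u^N$ for all $N\geq1$.
\end{itemize}
A positive element that is neither \emph{occupies} $u$. A tuple is negligible if all its entries are, and a subfield is large if all its positive elements are. By \eqref{eq:scales}, whatever is large (or negligible) at $u$ is so at each $uj$. Anything greater than a large element is large. So is a product of two large elements, since $z^{2N},z'^{2N}>\alpha_u$ gives $(zz')^N>\alpha_u$.

The following is our small-model lemma.

\begin{lemma}[Small support]\label{lem:support}
Let $u$ have length less than $k$, let $F\subseteq K$ be a subfield that is large at $u$, and let $y\in K^n$. Let $L$ be the real closure of $F(y)$ in $K$. Then for some $j\le n+1$ no element of $L$ occupies $uj$.
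\end{lemma}
\begin{proof}
Suppose that $z_j\in L$ occupies $uj$ for each $j=1,\dots,n+1$. Then $0<z_j<1$, and for a single sufficiently large $N$ we have $z_j^N\leq\alpha_{uj}$ and $z_j\geq\beta_{uj}^N$ for all $j$. Every positive $f\in F$ satisfies $f^N>\alpha_u\geq z_1^N$, so $z_1<f$. Moreover, for every $D\geq1$, \eqref{eq:scales} gives
\[
z_{j+1}^N\leq\alpha_{u(j+1)}<\beta_{uj}^{\,DN^2}\leq z_j^{DN}.
\]
So $z=(z_1,\dots,z_{n+1})$ is $(z_1,D)$-steep for every $D$. Any nonzero polynomial $h$ over $F$ has $z_1<|c_h|/\|h\|$, and hence $h(z)\neq0$ by Fact~\ref{fact:sign}. Thus the $n+1$ elements $z_j$ are algebraically independent over $F$. This is impossible, since $L$ has transcendence degree at most $n$ over $F$.
\end{proof}

At an unoccupied word, a move can be replaced by one from a large field.

\begin{lemma}[Rounding]\label{lem:round}
Let $u$ have length less than $k$, let $F\subseteq K$ be real closed and large at $u$, and let $y\in I^n$. There are a letter $j$, a real closed field $F'$ with $F\subseteq F'\subseteq K$ that is large at $uj$, and a tuple $c\in(F'\cap I)^n$ such that $y-c$ is negligible at $uj$.
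\end{lemma}
\begin{proof}
Take $L$ and $j$ from Lem.~\ref{lem:support}. In this proof ``large'' and ``negligible'' refer to $uj$, so every positive element of $L$ is one or the other. We construct large real closed fields $F=F_0\subseteq\dots\subseteq F_n\subseteq L$ and elements $c_l\in F_l\cap I$ with $y_l-c_l$ negligible. We then put $F'=F_n$. Suppose that $F_{l-1}$ has been constructed.

If $y_l-c$ is negligible for some $c\in F_{l-1}$, put $c_l=c$ and $F_l=F_{l-1}$. Here $|c|\leq1$. Otherwise $|c|-1$ would be a positive element of $F_{l-1}$, hence large, and also at most $|y_l-c|$, hence negligible.

If there is no such $c$, then $|y_l-c|$ is large for every $c\in F_{l-1}$. Since $F_{l-1}$ is real closed, a nonzero $h\in F_{l-1}[t]$ is a constant times a product of factors $t-c$ and $(t-c)^2+d^2$, with $c,d\in F_{l-1}$. So $|h(y_l)|$ is a product of large elements, and is large. We also have $|h(y_l)|\leq\|h\|\in F_{l-1}$. For nonzero $h_1,h_2$ it follows that
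\[
|h_1(y_l)/h_2(y_l)|\geq|h_1(y_l)|\cdot\|h_2\|^{-1}
\]
is large. Hence the field $F_{l-1}(y_l)$ is large. Let $F_l$ be its real closure in $L$. By Cauchy's bound on roots, each positive element of $F_l$ exceeds some positive element of $F_{l-1}(y_l)$, so $F_l$ is large too. Put $c_l=y_l$.
\end{proof}

Write $\Phi_i(x_1,\dots,x_i)$ for $\Phi$ with its first $i$ blocks removed. We now compare a play of the translated game with its rounding.

\begin{lemma}\label{lem:induction}
Let $u$ have length $i\leq k$, and let $F$ be a real closed field with $\R\subseteq F\subseteq K$ that is large at $u$. If $x\in I^{ni}$, $a\in(F\cap I)^{ni}$, and $x-a$ is negligible at $u$, then $\Psi_u(x)\leftrightarrow\Phi_i(a)$.
\end{lemma}
\begin{proof}
We use downward induction on $i$. Suppose first that $i=k$, so that $\alpha_u=\beta_u=\eps_u$. Each polynomial $p$ of $\varphi$ has a real Lipschitz constant $C$ on the cube, and this remains valid over $K$. Hence $|p(x)-p(a)|\leq C\eps_u^2<\eps_u$. Since $p(a)\in F$, either $p(a)=0$ or $|p(a)|/2>\eps_u$. Consequently
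\begin{align*}
p(a)>0&\ \Rightarrow\ p(x)>\eps_u,\\
p(a)=0&\ \Rightarrow\ |p(x)|<\eps_u,\\
p(a)<0&\ \Rightarrow\ p(x)<-\eps_u.
\end{align*}
For either choice of $\rel$, each atom of $\varphi[\eps_u]$ therefore has the same truth value at $x$ as the corresponding atom of $\varphi$ has at $a$.

Now let $i<k$ and $Q_{i+1}=\exists$. If $\Phi_i(a)$ holds, model completeness provides $c\in(F\cap I)^n$ with $\Phi_{i+1}(a,c)$. For every $j$, the inductive hypothesis applies to $uj$, $F$, $(x,c)$ and $(a,c)$. It gives $\Psi_{uj}(x,c)$, and so $\Psi_u(x)$ holds.

Conversely, suppose that $y\in I^n$ satisfies $\Psi_{uj}(x,y)$ for every $j$. Take $j$, $F'$ and $c$ from Lem.~\ref{lem:round}. The inductive hypothesis applies to $uj$, $F'$, $(x,y)$ and $(a,c)$. It gives $\Phi_{i+1}(a,c)$, and so $\Phi_i(a)$ holds.

If $Q_{i+1}=\forall$, then $\neg\Psi_u$ is $\exists x_{i+1}\in I^n\bigwedge_j\neg\Psi_{uj}$ and $\neg\Phi_i$ is $\exists x_{i+1}\in I^n\,\neg\Phi_{i+1}$. The same two arguments apply to these negations.
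\end{proof}

The field $\R$ is large at the empty word. So Lem.~\ref{lem:induction} and model completeness show that $\Psi(\eps_1,\dots,\eps_m)$ holds in $K$ if and only if $\Phi$ holds in $\R$.

\subsubsection*{Real tolerances}
Apply Fact~\ref{fact:qe} to $\Psi$, obtaining a finite set $\mathcal{H}$ of nonzero polynomials of degree less than $D_0$ whose signs determine its truth value. By model completeness they do so over $K$ as well. Both $m$ and $|\Psi|$ are polynomial in $|\Phi|$, so we can choose $q$ such that $D=2^{q(|\Phi|)}>(m+1)D_0$.

Choose a real $\delta>0$ with $\delta\|h\|<|c_h|$ for all $h\in\mathcal{H}$. The tuple $(\eps_1,\dots,\eps_m)$ is $(\delta,D)$-steep in $K$. By Fact~\ref{fact:sign}, each $h\in\mathcal{H}$ has the same sign there as at any $(\delta,D)$-steep $e\in\R^m$. Hence $\Psi(e)\leftrightarrow\Phi$.

In the discrete case $|c_h|\geq1$ and $\|h\|\leq D_0^m2^{D_0}\leq2^{(m+1)D_0}<2^D$, so we may take $\delta=2^{-D}$.
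\end{proof}

\section{Complexity}
For discrete sentences, a steep tuple can be produced inside the first block.

\begin{theorem}\label{thm:conj}
For every $k\geq1$,
\[
\Sigma_k\R=\mathrm{bc}\Sigma_k^{<}\R=\mathrm{bc}\Sigma_k^{\leq}\R
\qquad\text{and}\qquad
\Pi_k\R=\mathrm{bc}\Pi_k^{<}\R=\mathrm{bc}\Pi_k^{\leq}\R.
\]
\end{theorem}
\begin{proof}
The bounded closed classes are clearly contained in the unrestricted ones. For the converse, let $\Phi$ be a discrete $k$-block sentence beginning with $\exists$. Take $\Psi$ from Thm.~\ref{thm:main} and put $r=q(|\Phi|)$. Add variables $t_0,\dots,t_{rm}\in I$ to the first block of $\Psi$, and substitute $t_{rj}$ for $\eps_j$. If $\rel$ is $>$, conjoin to the matrix
\[
0<2t_0<1,\qquad 0<t_{l+1}<t_l^2\quad(0\le l<rm).
\]
If $\rel$ is $\geq$, conjoin instead $2t_0=1$ and $t_{l+1}=t_l^2$. Either system has a solution, and for every solution $(t_r,t_{2r},\dots,t_{mr})$ is $(2^{-D},D)$-steep with $D=2^r$. So the resulting discrete $\rel$-compact sentence is equivalent to $\Phi$.

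Negation exchanges $\exists$ with $\forall$ and $>$-compact with $\geq$-compact sentences. This gives the claim for $\Pi_k\R$.
\end{proof}

In particular, zero-sum games over cubes with a single quartic payoff already have the full complexity of their level.

\begin{corollary}\label{cor:quartic}
Fix a $k$-block pattern that ends in $\exists$. Deciding boxed sentences with this pattern and matrix $f=0$, where $f$ is a sum of squares of integer polynomials of degree at most two, is complete for $\Sigma_k\R$ if $Q_1=\exists$ and for $\Pi_k\R$ if $Q_1=\forall$.
\end{corollary}
\begin{proof}
Membership is clear. For hardness, Thm.~\ref{thm:conj} lets us start from a discrete $\geq$-compact sentence, of size $\ell$ say. On the cube, each subterm $s$ has absolute value at most $2^\ell$. Introduce a variable $z_s\in I$, and force $2^\ell z_s=s$ by one equation of degree at most two per subterm.

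For each subformula $\nu$ of the matrix introduce $y_\nu\in I$, and require $y_\nu=1$ at the root. Require $y_\nu=y_{\nu'}+y_{\nu''}$ if $\nu$ is $\nu'\vee\nu''$, and $y_\nu=y_{\nu'}y_{\nu''}$ if $\nu$ is $\nu'\wedge\nu''$. If $\nu$ is $p\geq0$, introduce $a_\nu,b_\nu\in I$ and require $a_\nu=b_\nu^2$ and $y_\nu(z_p-a_\nu)=0$.

In any solution $y_\nu\neq0$ implies that $\nu$ is true, by induction. Conversely, if the matrix is true we get a solution by setting $y_\nu=1$ on a minimal subtree that verifies it, and $y_\nu=0$ elsewhere. Put the new variables in the last block, and let $f$ be the sum of the squares of all the equations.
\end{proof}

\section{Betti Numbers}
With real constants, the threshold $\delta$ of Thm.~\ref{thm:main} depends on the input in a way that we cannot compute in polynomial time. We will avoid computing it.

For a semialgebraic set $X$, let $b_i(X)=\dim H^i(X)$. All cohomology has rational coefficients; on semialgebraic sets the singular, \v{C}ech and sheaf theories agree.

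\begin{definition}[\citealp{BZ}]
A function belongs to $\Betti$ if there are a set $S\in\mathsf{P}_\R$ and a polynomial $p$ such that the function sends each $x\in\R^n$ to the list of Betti numbers of $\{y\in\R^{p(n)}:(x,y)\in S\}$.
\end{definition}

For example, the function that sends a quantifier-free formula to the Betti numbers of the set it defines is in $\Betti$, after padding with zero coordinates. Basu and Zell proved that the compact part of $\PHR$ lies in $\mathsf{P}_\R^{\Betti}$. We remove the restriction.

\begin{theorem}\label{thm:toda}
Fix $k$. From a $k$-block sentence $\Phi$ with real constants one can compute, in polynomial time, quantifier-free descriptions of semialgebraic sets $X_0,X_1$ and integers $s_0,s_1\geq0$ such that $\Phi$ is true if and only if $b_{s_0}(X_0)=b_{s_1}(X_1)$. Consequently
\[
\PHR\subseteq\mathsf{P}_\R^{\Betti}.
\]
\end{theorem}
\begin{proof}
Besides the K\"unneth formula, we use two standard facts about a proper continuous map $f:X\to Y$ of locally closed semialgebraic sets \citep{Spanier,Bredon}.
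\begin{enumerate}
\item[(a)] (Vietoris--Begle.) If $f$ is surjective and the reduced cohomology of each fiber vanishes in degrees at most $N$, then $H^i(Y)\cong H^i(X)$ for $i\leq N$.
\item[(b)] (Leray.) The sheaf $R^rf_*\Q$ has stalk $H^r(f^{-1}(y))$ at $y$, and there is a spectral sequence $E_2^{a,r}=H^a(Y,R^rf_*\Q)\Rightarrow H^{a+r}(X)$. If $Y\subseteq\R^N$, then $E_2^{a,r}=0$ for $a>N$.
\end{enumerate}
The next lemma eliminates compact quantifiers. It is essential for us that $Y$ need not be compact.

\begin{lemma}\label{lem:betti}
Fix $k\geq0$. Let $Y\subseteq\R^N$, $N\geq1$, be a locally closed set given by a quantifier-free formula. Let $\Psi$ be a $\geq$-compact $k$-block formula, and put $T=\{y\in Y:\Psi(y)\}$. One can compute in polynomial time a quantifier-free description of a set $X$ and an integer $s\geq0$ such that $b_i(T)=b_{i+s}(X)$ for $0\leq i\leq N$.
\end{lemma}
\begin{proof}
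We use induction on $k$. For $k=0$, take $X=T$ and $s=0$. Otherwise write $\Psi(y)=Qz\in I^n\,\Psi'(y,z)$, and let $A_y$ be the compact set $\{z\in I^n:\Psi'(y,z)\}$.

Suppose that $Q=\exists$. Put $p=N+2$, $Y'=Y\times(I^n)^p$, and
\[
T'=\Big\{(y,z_1,\dots,z_p)\in Y':\bigvee_{j=1}^p\Psi'(y,z_j)\Big\}.
\]
Since $T'$ is closed in $Y'$, the projection $T'\to T$ is proper, and it is surjective. Let $T'_y$ be its fiber over $y\in T$. The pair $((I^n)^p,T'_y)$ is the product of $p$ copies of the pair $(I^n,A_y)$, and $H^0(I^n,A_y)=0$ because $A_y\neq\varnothing$. By the K\"unneth formula, $H^r((I^n)^p,T'_y)=0$ for $r<p$. The cube is contractible, so $\widetilde H^r(T'_y)=0$ for $r\leq p-2=N$. By (a), $b_i(T)=b_i(T')$ for $i\leq N$.

Suppose that $Q=\forall$. Put $p=N+1$ and $d=N+n$. Let $S$ be the boundary of $I^{d+1}$, which is a $d$-sphere, and let $\pi:S\to I^n$ be the surjection onto the first $n$ coordinates. Put $Y'=Y\times S^p$, where $S^p$ is the $p$-fold product, and
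\[
T'=\Big\{(y,z_1,\dots,z_p)\in Y':\bigwedge_{j=1}^p\Psi'(y,\pi z_j)\Big\}.
\]
The projection $f:T'\to Y$ is proper. Its fiber over $y$ is $C_y^{\,p}$, where $C_y=\pi^{-1}(A_y)$. There are two cases.
\begin{itemize}
\item If $y\notin T$, then $C_y$ is a compact semialgebraic proper subset of the sphere, so it has no cohomology in degrees $d$ and above. The fiber then has none in degrees above $(d-1)p=dp-N-1$.
\item If $y\in T$, the fiber is $S^p$. Its cohomology is $\Q$ in degree $dp$, and otherwise lies in degrees at most $dp-d\leq dp-N-1$.
\end{itemize}
Thus $R^rf_*\Q=0$ whenever $r\geq dp-N$ and $r\neq dp$. Restriction to the closed subset $T\times S^p$ of $T'$ gives a map from $R^{dp}f_*\Q$ to the constant sheaf $\Q$ on $T$, extended by zero. This map is an isomorphism on stalks, so $E_2^{a,dp}\cong H^a(T)$. By (b), every nonzero term of total degree at least $dp$ has $r\geq dp-N$, and hence $r=dp$. There are no nonzero rows above this one, so no nonzero differential enters or leaves it. We conclude that $b_i(T)=b_{i+dp}(T')$ for all $i\geq0$.

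In both cases $Y'$ is locally closed, and by merging, $T'$ is defined on $Y'$ by a $\geq$-compact formula with $k-1$ blocks. The degrees we need ($i$ or $i+dp$, for $i\leq N$) are at most the dimension of the space containing $Y'$, so the inductive hypothesis applies. Each of the $k$ steps increases the size polynomially.
\end{proof}

Now take $\Psi$ from Thm.~\ref{thm:main}, with $\rel$ equal to $\geq$, and put $r=q(|\Phi|)$. Consider the curves
\[
Y_1=\{t\in[0,1]^{rm+1}:t_{l+1}=t_l^2\text{ for }0\leq l<rm\},\qquad Y_0=\{t\in Y_1:t_0>0\}.
\]
The coordinate $t_0$ identifies $Y_1$ with $[0,1]$ and $Y_0$ with $(0,1]$. For $j=0,1$, let $T_j$ be the subset of $Y_j$ defined by the $\geq$-compact formula
\[
-t_0\geq0\ \vee\ \Psi(t_r,t_{2r},\dots,t_{mr}).
\]
Then $T_1$ is a finite union of points and closed intervals, it contains $0$, and $T_0=T_1\setminus\{0\}$.

For all sufficiently small $t_0>0$ the tuple $(t_r,\dots,t_{mr})$ is $(\delta,D)$-steep, so $t_0\in T_1$ exactly when $\Phi$ is true. If $\Phi$ is true, the component of $0$ in $T_1$ is therefore an interval of positive length, and $b_0(T_0)=b_0(T_1)$. If $\Phi$ is false, then $0$ is isolated in $T_1$, and $b_0(T_0)=b_0(T_1)-1$. Applying Lem.~\ref{lem:betti} to $T_0$ and $T_1$ gives $X_0,s_0$ and $X_1,s_1$. Two calls to the oracle thus decide $\Phi$.
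\end{proof}

\section{Conclusion}
At every fixed level of alternation, real sentences can be made compact without adding a quantifier block. This proves the Schaefer--\v{S}tefankovi\v{c} conjecture and extends the real Toda theorem to the whole Blum--Shub--Smale hierarchy. Both results rest on one count: a move involves no more scales than it has coordinates.

We close by returning to a setting with a similar count. \citet{II} consider polynomials in the probabilities $\mathbb{P}(\gamma)$ that a recursive structural causal model assigns to events $\gamma$. The events are propositional in their language $\mathcal{L}_1$, interventional in $\mathcal{L}_2$, and counterfactual in $\mathcal{L}_3$. Take the endogenous variables to be binary. A \emph{$k$-round $\mathcal{L}_i$ game} is a sentence with $k$ alternating blocks, beginning with $\exists$, in which each block quantifies over a list of such models. Its matrix is built with $\wedge$ and $\vee$ from strict inequalities between polynomials in terms $\mathbb{P}_{\mathfrak{M}}(\gamma)$, where $\mathfrak{M}$ is a quantified model and $\gamma$ is an event of $\mathcal{L}_i$.

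\begin{corollary}
For each $k\geq1$ and $i\in\{1,2,3\}$, deciding $k$-round $\mathcal{L}_i$ games is $\Sigma_k\R$-complete.
\end{corollary}
\begin{proof}
For hardness, take a discrete $>$-compact sentence (Thm.~\ref{thm:conj}) and replace each variable by $2\,\mathbb{P}_{\mathfrak{M}}(V=1)-1$, using a separate model $\mathfrak{M}$ for each.

For membership, let $E$ be the set of events that occur. Only the vector $(\mathbb{P}_{\mathfrak{M}}(\gamma))_{\gamma\in E}$ of each model matters. The proof of the small-model lemma of \citet{II} shows that these vectors are exactly the convex combinations of the truth vectors of $|E|+1$ state descriptions consistent with a common causal order. The descriptions have polynomial size, and their consistency and truth vectors can be computed in polynomial time. So each model quantifier can be replaced by quantifiers over polynomially many bits and real weights, with the first player to make an illegal choice losing. The polynomial-time checks are expressed by the Cook--Levin construction. Its auxiliary variables are uniquely determined, so they can be put in the last block whichever quantifier that block has.
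\end{proof}

The equal difficulty of the three causal languages, shown for satisfiability by \citet{MII}, thus persists at every level of alternation.

\subsection{Future Work}
Our translation has size $O((n+1)^k|\Phi|)$, so it is polynomial only for fixed $k$. It would be interesting to know whether the players can generate the tolerances as they go, which might give a polynomial translation for unbounded alternation.

The rounding lemma uses the order of the field throughout. A version for valued algebraically closed fields might remove the compactness hypothesis from the complex Toda theorem of \citet{Basu}. Finally, one of the two queries in Thm.~\ref{thm:toda} concerns a noncompact set. We do not know whether Betti numbers of compact sets alone are enough to decide $\PHR$.

\end{document}
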